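# The Griffiths Exponent of Percolation in Media with Columnar Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation on a cubic lattice from which entire vertical columns are removed at random. Grassberger, Hilário and Sidoravicius bounded the vertical spanning probability from below by a power law. We prove an exact power law, with matching upper and lower exponents, whenever horizontal connections decay at least like a stretched exponential. The same exponent governs the survival probability and the cluster mass. The decay condition is equivalent to a finite-size criterion. It holds whenever the retained columns do not percolate and are off their critical point, and, for the bond version, slightly above the clean threshold at every column density less than one. We do not prove that it holds in the whole subcritical phase.

## I. Introduction

Below the threshold of ordinary percolation, large clusters are exponentially rare. Disorder that is constant along one direction changes this. A favourable region of area $A$ has probability $e^{-cA}$ and carries clusters of height $e^{c'A}$, which suggests power laws with non-universal exponents [1,2]. This is known as a Griffiths phase.

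We consider the model of Ref. [3], which superposes two independent mechanisms on $\mathbb Z^3$:

(i) each site is open with probability $p_B$;

(ii) each column $\{x\}\times\mathbb Z$, $x\in\mathbb Z^2$, is retained with probability $p_z$ and removed otherwise.

In the bond version [4], rule (i) applies to edges. Our results cover both versions unless stated otherwise. We write $p_c^{(3)}$ for the corresponding threshold on $\mathbb Z^3$ and $p_c^{(2)}$ for the site threshold on $\mathbb Z^2$. Throughout, $0<p_B,p_z<1$.

Let $P_{\rm span}(L,L_z)$ be the probability that an $L\times L\times L_z$ box is crossed vertically. For $p_B>p_c^{(3)}$, Ref. [3] bounds it from below by some power of $L_z$, using a strip of retained columns. The simulations there suggest a true power law, but no upper bound is proved.

For related models, Klein [5] proves extinction by multiscale analysis, and Durrett [6] gives power-law lower bounds for the diluted contact process. Schapira and Valesin [7] show that extinction times on typical supercritical graphs have an exponential rate. We know of no earlier proof that the Griffiths exponent of the present model exists, even for $p_z<p_c^{(2)}$. The obstacle is that the dominant rare regions have unknown shape and may consist of weakly coupled parts.

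## II. Phase diagram

Put $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$, and let $\mathbb P$ include the average over columns. Our decay condition is that, for some $\beta>0$ and all large $n$,
$$\mathbb P(0\leftrightarrow\partial\Lambda_n\times\mathbb Z)\le \exp(-n^\beta).\tag{H}$$

**Proposition 1.**

(a) Condition (H) is equivalent to the finite-size criterion (A13), and defines an open set of parameters.

(b) It holds for all $p_B$ when $p_z<p_c^{(2)}$.

(c) In the bond version, for every $p_z<1$ there is $\varepsilon>0$ such that it holds for $p_B<p_c^{(3)}+\varepsilon$.

We expect (H) everywhere below the critical curve. Part (c) uses Feng's recent bound on the critical one-arm probability [8], which is stated for bonds. For sites with $p_z\ge p_c^{(2)}$ and $p_B>p_c^{(3)}$ we have not verified (H), so there our upper bounds are conditional on it.

## III. Griffiths phase

### A. Spanning probabilities

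Let $P(t)$ be the probability that the cluster $\mathcal C$ of the origin reaches chemical distance $t$.

**Theorem.** Suppose that $p_B>p_c^{(3)}$ and that (H) holds. There is $\alpha=\alpha(p_B,p_z)\in(0,\infty)$ such that, as $L_z\to\infty$ with $L/\ln L_z\to\infty$,
$$P_{\rm span}(L,L_z)=\min\{1,L^2L_z^{-\alpha}\}\,L_z^{o(1)}.\tag{1}$$
Moreover,
$$P(t)=t^{-\alpha+o(1)},\qquad \mathbb P(|\mathcal C|\ge t)=t^{-\alpha+o(1)}.\tag{2}$$

Let $\eta\subset\mathbb Z^2$ be the set of retained columns and $\mathbf P$ its law. For a finite set $A$ of columns, all retained, let $c_h(A)$ be the probability of a vertical crossing of $A\times[1,h]$. Define its *lifetime* $\tau(A)$ by
$$1/\tau(A)=-\lim_{h\to\infty}h^{-1}\ln c_h(A),\qquad X(A)=\ln\tau(A).$$
The exponent is the lowest cost of lifetime that is available at all large scales:
$$\alpha=\inf\big\{a:\ \exists\kappa\ \text{ such that }\ \mathbf P\big(X(\eta\cap\Lambda_{\kappa t})\ge t\big)\ge e^{-at}\ \text{ for all large }t\big\}.\tag{3}$$
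It is finite by Ref. [3]; see (A3). The main work is to show that neither exceptional scales nor wider regions do better.

**Proposition 2.** Let $p_B>p_c^{(3)}$ and $D\ge2$. Suppose that for some $\sigma>0$ and all large $t$,
$$\mathbf P\big(X(\eta\cap\Lambda_{t^{D+1}})\ge t\big)\le e^{-\sigma t}.\tag{4}$$
Then $\alpha\ge\sigma$ and $\mathbf P\big(X(\eta\cap\Lambda_{t^{D}})\ge t\big)=e^{-\alpha t+o(t)}$.

**Proposition 3.** Condition (H) implies (4), for every $D$ and some $\sigma=\sigma(D)>0$.

Proposition 2 does not assume (H). It says that in boxes of polylogarithmic width, any power-law upper bound improves itself to the exact one. The idea is that well-linked regions can be chained so that their lifetimes multiply, and therefore cannot beat $\alpha$. A general region splits into such pieces, and at a suitable scale its weak links can be repaired cheaply. The Appendix gives the proofs.

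We now deduce the Theorem, using inequality (A1). Fix $\varepsilon>0$ and take $t=\ln h$ in (3). A box of width $2\kappa t+1$ and height $h$ is spanned with probability at least $h^{-\alpha-\varepsilon}/e$. Disjoint boxes are independent, so
$$P_{\rm span}(L,h)\ge1-\big(1-h^{-\alpha-\varepsilon}/e\big)^{\lfloor L/(2\kappa\ln h+1)\rfloor^2}.\tag{5}$$
This gives the lower bound in (1), without using (H).

For the upper bound take $n=\lceil(\ln h)^{2/\beta}\rceil$. If $X(\eta\cap\Lambda_n)<\ln h-3\ln\ln h$, then by (A1) the crossing probability $c_h(\eta\cap\Lambda_n)$ is smaller than any power of $h$. Propositions 2 and 3 therefore give $P_{\rm span}(2n+1,h)\le h^{-\alpha+o(1)}$.

Let $Q(h)$ be the probability that $\mathcal C$ reaches height $h$. Then
$$Q(h)\le e^{-n^\beta}+P_{\rm span}(2n+1,h),\qquad P_{\rm span}(L,h+1)\le L^2Q(h).$$
Together with (5), these inequalities give $Q(h)=h^{-\alpha+o(1)}$ and (1).

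### B. Subcritical scaling of $P(t)$

Clearly $Q(t)\le P(t)\le\mathbb P(|\mathcal C|\ge t)$. Take $n=\lceil(\ln t)^{2/\beta}\rceil$. A cluster of mass at least $t$ reaches either $\partial\Lambda_n\times\mathbb Z$ or vertical distance $t/(3|\Lambda_n|)$. This has probability at most $t^{-\alpha+o(1)}$, which proves (2).

## IV. Cluster shapes

Under the assumptions of the Theorem, large clusters are needles. Conditioned on reaching height $h$, the cluster has horizontal radius at most $\lceil(\ln h)^{2/\beta}\rceil$ with probability tending to one. This follows by comparing (H) with $Q(h)=h^{-\alpha+o(1)}$.

By (1) and (5), the greatest height reached from an $L\times L$ base is $L^{2/\alpha+o(1)}$ with probability tending to one. Thus the dynamical exponent exists and equals $2/\alpha$.

## V. Dependence on $p_z$

For increasing events and $\gamma>1$ one has $\mathbf P_{p_z^\gamma}(E)\le\mathbf P_{p_z}(E)^\gamma$ [9, Theorem 2.38]. By (3), $\alpha/\ln(1/p_z)$ is non-increasing in $p_z$. Hence $\alpha$ is strictly decreasing wherever it is positive.

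Suppose $p_B$ exceeds the threshold of the corresponding planar model. A path of $\ell$ retained columns then carries a supercritical planar strip, with $X\ge c\ell$ for large $\ell$. For $p_z<p_c^{(2)}$, such a path starts at the origin with probability at least $e^{-\ell/\xi+o(\ell)}$, where $\xi$ is the planar correlation length. Therefore $\alpha\le1/(c\xi)$, which tends to zero as $p_z\uparrow p_c^{(2)}$. In particular, there are subcritical parameters at which the mean cluster mass is infinite and large cubes are spanned with probability tending to one.

## VI. Conclusions

Under (H), the lower bound of Ref. [3] becomes an exact power law, and one exponent describes spanning, survival and mass. We have not proved that (H) extends to the critical curve, that Proposition 1(c) holds for sites, or that $\alpha$ is continuous.

## Appendix

Write $p=p_B$ and $\rho=p_z$. The symbol $P$ denotes percolation on $A\times\mathbb Z$ for a given set $A$ of columns. A *level* is a value of the vertical coordinate. Constants $C$ depend only on $p$ and $\rho$ and may change from line to line. We use the FKG and BK inequalities [9] and invariance under vertical translations and reflections.

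### 1. Lifetimes

Since $c_{h+h'}\le c_hc_{h'}$, the lifetime exists and the first inequality below holds:
$$e^{-h/\tau(A)}\le c_h(A)\le|A|^2e^{-(h-1)/\tau(A)}.\tag{A1}$$
For the second, choose $x,y$ with $P((x,1)\leftrightarrow(y,h)\text{ in }A\times[1,h])\ge c_h/|A|^2$. Repeated reflection and FKG give $c_{1+j(h-1)}\ge(c_h/|A|^2)^j$, and we let $j\to\infty$.

Put $F_h(A)=-\ln(1-c_h(A))$. This decreases in $h$ and is superadditive over disjoint sets. For $h\ge2$,
$$X\le F_h+\ln h,\qquad F_{jh}\le(F_h-\ln j)_++\ln2,\qquad F_h(A)\le C|A|.\tag{A2}$$
These follow, respectively, from (A1), from $c_{jh}\le c_h^j$, and by closing one layer.

For $p>p_c^{(3)}$, the appendix of Ref. [3] gives $c,c'>0$ such that a $c\times c\ln n\times cn$ box is crossed lengthwise with probability at least $c'$ for all large $n$. That block argument applies equally to bonds. By (A1), for every $s\ge1$ there is a connected set $R$ with
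$$|R|\le Cs,\qquad X(R)\ge s.\tag{A3}$$

Suppose $(x,0)$ reaches level $w$ or $-w$ with probability at least $\theta$. Then, for $|d|\le w$,
$$P\big((x,0)\leftrightarrow(x,d)\text{ in }A\times[-2|d|,2|d|]\big)\ge p\,(\theta/2|A|)^2.\tag{A4}$$
To see this, choose the most likely first arrival at level $\pm\lfloor|d|/2\rfloor$, reflect the connection in that level, and add one step if $d$ is odd.

**Definition.** Columns $x,y\in A$ are *$(w,g)$-joined* if $(x,0)\leftrightarrow(y,0)$ in $A\times[-w,w]$ with probability at least $g$. The set $A$ is *$W$-linked* if any two of its columns are $(W,1/W)$-joined.

### 2. Two arms

The next estimate is in the spirit of Refs. [10,11].

**Proposition 4.** Let $x,y$ be $(W,g)$-joined, with $W\ge1$. The probability that $(x,0)$ and $(y,0)$ lie in distinct clusters of $A\times[-H,H]$, each reaching level $H$ or $-H$, is at most $3|A|\sqrt{W/(gH)}$.

*Proof.* Call this probability $\epsilon$. We may assume that $H\ge3W$, that $W$ is an integer, and that $g$ is the exact joining probability.

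Let $\Phi$ be the number of classes into which open paths in $A\times[1,H]$ divide the sites at levels $1$ and $H$, a closed site forming its own class. Then $\Phi$ is decreasing and has standard deviation at most $|A|$.

Choose $M\ge H/(6W)$ disjoint intervals $[z_i-W,z_i+W]\subset[1,H]$. Let $E_i$ be the event that $(x,z_i)\leftrightarrow(y,z_i)$ within the $i$-th interval. By FKG there is a coupling $\omega\le\omega'$ of $P$ and $P(\cdot\mid E_i)$. If the two-arm event centred at level $z_i$ occurs in $\omega$, then $\Phi(\omega')\le\Phi(\omega)-1$. Hence $-\operatorname{Cov}(\Phi,1_{E_i})\ge g\epsilon$.

The $E_i$ are independent. Summing and applying Cauchy–Schwarz gives $Mg\epsilon\le|A|\sqrt{Mg}$. ∎

If two distinct clusters cross an interval, the same is true of every subinterval. Summing Proposition 4 over $x,y$ and using $j$ disjoint subintervals, we obtain for a $W$-linked set
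$$P(\text{two distinct clusters cross }A\times[1,H])\le2^{-j}\qquad\text{if }H\ge100j|A|^6W^2.\tag{A5}$$

### 3. Chaining linked sets

**Proposition 5.** For $n,W\ge2$, the probability $q$ that $\eta\cap\Lambda_n$ contains a $W$-linked set $B$ with $X(B)\ge s$ satisfies
$$q\le(2n+1)^4\exp\{-\alpha(s-C\ln(nW))\}.$$

*Proof.* Assume $q>0$ and $s>C\ln(nW)$. By (A2), $s\le Cn^2$.

For some $y_-,y_+$, such a set with leftmost column $y_-$ and rightmost column $y_+$ exists with probability $q'\ge q/(2n+1)^4$. Translate this event successively by $y_+-y_-+(1,0)$. With probability $(q')^m$, the set $\eta\cap\Lambda_{4nm}$ contains disjoint sets $B_1,\dots,B_m$ of this type, with consecutive sets adjacent. Put $B_{m+1}=\emptyset$.

Each $B_i\cup B_{i+1}$ is $(W^2/p)$-linked. By (A5), for some $H\le(nW)^C$, it has two crossing clusters over height $H$ with probability at most $e^{-4s}$. Put $b=2He^{-s}$; we may assume $b\le1/512$.

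Let $I_j=((j-1)H,jH]$. Call $(i,j)$ *good* if both of the following hold:

- (V) $B_i\times(I_j\cup I_{j+1})$ is crossed;
- (U) at most one cluster crosses $(B_i\cup B_{i+1})\times I_j$.

These fail with probabilities at most $b$ and $b^4$. Crossings belonging to neighbouring good sites are connected. So if $\bigcup_iB_i$ is not crossed over height $MH$, the array $[1,m]\times[1,M]$ contains a self-avoiding $*$-path of bad sites from $i=1$ to $i=m$.

Fix such a path, with $r\ge m$ sites. For each $i$, keep those of its sites whose $j$ has the more frequent parity. The resulting set $\Gamma$ has at least $\max(m,r/2)$ elements, and its V-events are independent.

Suppose U fails on $S\subset\Gamma$ and V fails on $\Gamma\setminus S$. Choose $S'\subset S$ with $|S'|\ge|S|/2$ and all $i$ of one parity. The U-events of $S'$ are independent, and each shares variables with at most one V-event of $\Gamma\setminus S$. This pattern therefore has probability at most
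$$b^{4|S'|+|\Gamma|-|S|-|S'|}\le b^{|\Gamma|}.$$
Summing over $S$ and over paths,
$$1-c_{MH}\Big(\bigcup_iB_i\Big)\le M\sum_{r\ge m}8^r(2b)^{\max(m,r/2)}\le3M(128b)^m.$$
By (A1), $X(\bigcup_iB_i)\ge ms'$ for large $m$, where $s'=s-\ln(256H)-1>0$. Taking $m=\lceil t/s'\rceil$ in (3) gives $\alpha\le\ln(1/q')/s'$, as required. ∎

### 4. Decomposing a rare region

Write $f_A(\lambda)=F_{\lfloor e^\lambda\rfloor}(A)$.

**Proposition 6.** Fix $D\ge2$, $\delta\in(0,1)$ and an integer $K$. Put $n=\lceil t^D\rceil$ and $\lambda=\delta t$, and let $R$ be the set in (A3) for $s=5\lambda+1$. For large $t$, let $A\subset\Lambda_n$ contain at most $K$ disjoint sets with $X\ge\lambda/5$.

Then $A$ contains disjoint sets $G_1,\dots,G_m$ with the following properties. Adding $k_j\ge1$ translates of $R$ to $G_j$ produces an $e^{C\lambda}$-linked set $G_j^+\subset\Lambda_{2n}$. The total $k=\sum_jk_j$ is at most $K$, and
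$$f_A(2\lambda)\le\sum_jX(G_j^+)+Ck\lambda+1,\tag{A6}$$
$$f_A(2\lambda)\le f_A(\lambda/8)-k\lambda/9+1.\tag{A7}$$
The constant $C$ does not depend on $D,\delta,K$.

*Proof.* Put $N=|\Lambda_{2n}|$ and $\theta=N^{-4}$. Fixed powers of $N$ are $e^{o(t)}$. Call $x$ a *$w$-core* if $(x,0)$ reaches level $w$ or $-w$ with probability at least $\theta$.

*Step 1: neighbourhoods of cores.* Let $v=\lfloor e^{\lambda/4}\rfloor$. Let $T(y)$ consist of the columns met, with probability at least $\theta^2$, by the cluster of $(y,0)$ in $A\times[-v,v]$. This cluster leaves $T(y)$ with probability at most $N\theta^2$. If $y$ is a $w$-core with $w\ge e^\lambda$, it follows that $c_{v+1}(T(y))\ge\theta/4$. Hence
$$X(T(y))\ge\lambda/4-o(t).\tag{A8}$$

Suppose two such cores have a common column in their neighbourhoods. Choose for each the most likely level of contact, and correct the difference of levels by (A4). This shows that they are $(4v,e^{-\lambda/2-o(t)})$-joined.

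By FKG, both reach vertical distance $w$ with probability at least $\theta^2$. By Proposition 4, they do so in distinct clusters with probability at most $e^{-\lambda/8+o(t)}$. Thus *$w$-cores with intersecting neighbourhoods are $(w,\theta^2/2)$-joined.*

*Step 2: a stable scale.* Define
$$g_0=N^{-10},\quad w_0=\lceil e^\lambda\rceil,\qquad g_{r+1}=g_r^{10},\quad w_{r+1}=w_rg_r^{-5}.$$
Let $\nu_r$ be the largest size of a family of $w_r$-cores no two of which are $(w_r,g_r)$-joined. This is non-increasing in $r$, and Step 1 gives $\nu_0\le K$. Choose $r\le K$ with $\nu_r=\nu_{r+1}=:k$. Write $w=w_r$, $g=g_r$ and $w^+=w_{r+1}$. Both $w$ and $w^+$ are $e^{\lambda+o(t)}$.

Take a largest family $x_1,\dots,x_k$ for index $r+1$. It is also a largest family for index $r$. We can therefore partition the $w$-cores into classes $Z_i\ni x_i$, each member of $Z_i$ being $(w,g)$-joined to $x_i$.

If $y,y'$ belong to different classes and $z,z'$ lie in an interval $I$ with $|I|\le w^+/3$, then
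$$P\big((y,z)\leftrightarrow(y',z')\text{ in }A\times I\big)\le g^6.\tag{A9}$$
Otherwise FKG and (A4) would make their representatives $(w^+,g^8p(\theta/2N)^2)$-joined. This is impossible, since $g^8p(\theta/2N)^2\ge g^{10}$ when $g\le N^{-11}$. In the remaining case $g=N^{-10}$ we have $p(\theta/2N)^2=pg/4\ge g^2$, with the same conclusion.

*Step 3: proof of (A7).* By Step 1 and (A9), the sets $T_i=\bigcup_{y\in Z_i}T(y)$ are disjoint.

Consider the increasing event that some non-core site at level $0$ reaches vertical distance $w$, or that the cluster of some core $(y,0)$ in $A\times[-v,v]$ leaves $T(y)$. Its probability is $o(1)$. Outside it, a crossing of $[-w,w]$ contains a crossing of $[0,v-1]$ inside some $T_i$. By FKG,
$$f_A(2\lambda)\le\sum_iF_v(T_i)+o(1).$$
By (A2) and (A8), $F_v(T_i)\le f_{T_i}(\lambda/8)-\lambda/9$. Superadditivity now gives (A7).

*Step 4: supports.* For each $i$, start from $A$ and repeatedly delete any column that the cluster of $(x_i,0)$ meets with probability less than $g^2$. The cluster is always taken in the current set and between levels $\pm w^+$. Call the final set $S_i$.

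The cluster of $(x_i,0)$ in $A\times[-w^+,w^+]$ leaves $S_i$ with probability at most $Ng^2$. To see this, consider the earliest deleted column that it meets. Consequently, each $y\in Z_i$ is $(w,g/2)$-joined to $x_i$ within $S_i$. By FKG, the cluster of $(y,0)$ in the same window leaves $S_i$ with probability at most $Ng$.

Put $H=wg^{-3}$. Divide the levels into blocks of length $2H+1$ and *mark* the centre of each block. Let $I_1,I_2,\dots$ be consecutive intervals of $N^2$ blocks. Put $I^*=I_1\cup\dots\cup I_{2K}$, so that $|I^*|\le w^+/3$.

An *$i$-crossing* is a crossing inside $S_i$ all of whose sites at marked levels lie in columns of $Z_i$. Consider the following increasing events, concerning sites at marked levels of $I^*$:

- a non-core site reaches vertical distance $w$;
- a site of class $i$ is connected in $A\times I^*$ to a column outside $S_i$;
- two sites of different classes are connected in $A\times I^*$.

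Their total probability is at most
$$2KN^3(\theta+Ng)+(2KN^3)^2g^6=o(1).$$
Outside these events, every crossing of $I^*$ is an $i$-crossing for some $i$.

Group the indices into the connected components of the relation $S_i\cap S_l\ne\emptyset$. Let $G_j$ be the union of the $k_j$ supports in group $j$. Let $e^{-\Phi_j}$ be the probability that $I^*$ has no $i$-crossing for any $i$ in this group. The $G_j$ are disjoint, so FKG gives
$$f_A(2\lambda)\le\sum_j\Phi_j+o(1).\tag{A10}$$
Closing one layer shows that $\Phi_j\le CN$.

*Step 5: crossings of a group.* Two columns of $Z_i$ are $(w,g^2/4)$-joined within $S_i$. By Proposition 4, a given block has a two-arm event for some such pair with probability at most $6N^3\sqrt g\le1/2$. Hence two $i$-crossings of a given $I_l$ lie in distinct clusters of $S_i\times I_l$ with probability at most $2^{-N^2}$.

Suppose that this does not happen for $l\le h+1$ and any $i$ in group $j$, and that $G_j\times[1,h]$ is not crossed. Then for each $i$ in the group there is $l_i\le h$ such that $I_{l_i}\cup I_{l_i+1}$ has no $i$-crossing.

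Fix the $l_i$ and merge overlapping intervals into maximal runs. Different runs are independent, and each consists of at most $2K$ of the intervals $I_l$. Translate every run to begin at $I_1$. By FKG, the product of their probabilities is at most the probability that all translated failures occur together. This is at most $e^{-\Phi_j}$. Therefore
$$1-c_h(G_j)\le K(h+1)2^{-N^2}+h^{k_j}e^{-\Phi_j}.\tag{A11}$$

*Step 6: repairing the links.* Put $H^*=\lfloor e^{5\lambda}\rfloor$. By (A1), some column of $R$ is an $H^*$-core of $R$. For each $i$ in group $j$, add a translate of $R$ that places this column at $x_i$. Call the result $G_j^+$.

By the definition of $S_i$ and by (A4), every $y\in S_i$ is $(2w^+,e^{-\lambda-o(t)})$-joined to $x_i$ in $G_j^+$. If $S_i$ meets $S_l$, then $x_i$ and $x_l$ are thus $(2w^+,e^{-2\lambda-o(t)})$-joined. As in Step 1, Proposition 4 improves this to $(H^*,\theta^2/2)$-joined.

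A chain of at most $K$ such connections has probability at least $e^{-o(t)}$. Each added column is joined to its $x_i$ at level $0$ with probability at least $p^{|R|}$. Hence $G_j^+$ is $e^{C\lambda}$-linked.

By (A5), choose $H_1\in[e^\lambda,e^{C\lambda}]$ such that two clusters cross $G_j^+\times[1,H_1]$ with probability at most $2^{-N^2}$. By (A11),
$$1-c_{2H_1}(G_j^+)\le b:=2(2H_1)^{k_j}e^{-\Phi_j}.$$
Gluing crossings of overlapping intervals gives $1-c_{lH_1}(G_j^+)\le2lb$ for all $l$. If $b\le1/8$, then (A1) yields $\tau(G_j^+)\ge1/b$. If $b>1/8$, the same bound follows from $\tau(G_j^+)\ge\tau(R)$.

Thus $X(G_j^+)\ge\Phi_j-Ck_j\lambda$, and (A10) gives (A6). ∎

### 5. Proof of Proposition 2

The inequality $\alpha\ge\sigma$ and the lower bound follow from (3). For the upper bound, fix $\varepsilon\in(0,\alpha)$ and put $n=\lceil t^D\rceil$ and $A=\eta\cap\Lambda_n$.

First fix $\lambda$ proportional to $t$, and set $K=\lfloor5\alpha t/(\sigma\lambda)\rfloor$. By (4) and BK, $A$ contains $K+1$ disjoint sets with $X\ge\lambda/5$ with probability at most $e^{-\alpha t}$. Outside this event Proposition 6 applies, and $k\lambda\le5\alpha t/\sigma$.

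For $l\ge1$, let $E(s,l)$ be the increasing event that a subset of $A$, after adding $l$ translates of $R$, becomes an $e^{C\lambda}$-linked subset of $\Lambda_{2n}$ with $X\ge s$. There are at most $|\Lambda_{2n}|^l$ choices of translates. Forcing their columns to be retained costs at most a factor $\rho^{-l|R|}$. Proposition 5 therefore gives
$$\mathbf P(E(s,l))\le\exp(-\alpha s+Cl\lambda).$$

The events $E(\lfloor X(G_j^+)\rfloor,k_j)$ occur disjointly, and their parameters have $e^{o(t)}$ possible values. By BK, outside an event of probability $e^{-(\alpha-\varepsilon)t+o(t)}$,
$$\alpha\sum_j\lfloor X(G_j^+)\rfloor-Ck\lambda\le(\alpha-\varepsilon)t.$$
With (A6), this gives
$$f_A(2\lambda)\le(1-\varepsilon/\alpha)t+C_1k\lambda+o(t).\tag{A12}$$

Apply this at the scales $\lambda_i=16^{-i}\delta t$, $0\le i\le J$, with corresponding counts $k^{(i)}$. Inequality (A7) telescopes, and (A12) bounds its last term:
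$$\sum_{i<J}k^{(i)}\lambda_i\le9f_A(2\lambda_J)+9J\le C_2t.$$
Neither $C_1$ nor $C_2$ depends on $J$ or $\delta$. Some $i<J$ therefore has $k^{(i)}\lambda_i\le C_2t/J$. At that scale, (A2) and (A12) give
$$X(A)\le\big(1-\varepsilon/\alpha+C_1C_2/J+2\delta\big)t+o(t).$$
This is less than $t$ when $J$ is large and $\delta$ is small. Hence $\mathbf P(X(A)\ge t)\le e^{-(\alpha-\varepsilon)t+o(t)}$. ∎

### 6. Proof of Proposition 3

Given $\eta$, let $\pi_r(x)$ be the probability that $(x,0)$ reaches horizontal distance $r$. It depends only on $\eta\cap(x+\Lambda_r)$ and decreases in $r$.

Take $h=L^2\lceil e^{Cr^2}\rceil$. By closing layers of $x+\Lambda_r$, the probability that $(x,0)$ reaches height $h$ is at most $\pi_r(x)+L^{-2}$. It is also at most $1-(1-p)^6$. FKG and (A2) give
$$X(\eta\cap\Lambda_L)\le Cr^2+C\ln L+C\sum_{x\in\Lambda_L}\pi_r(x).$$

It remains to bound the tail of the sum. Fix an integer $B\ge\max(2,6/\beta)$ and put $E=8B(D+1)$. For large $r_0$, define
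$$r_{i+1}=r_i^B,\qquad s_0=r_0^{-4},\qquad s_{i+1}=s_i(1-5/r_i),$$
so that $s_i\ge s_0/2$. Let $Y_i$ be the sum of $\pi_{r_i}$ over a square of side $r_i^2$. We claim that
$$\mathbf Ee^{s_iY_i}\le1+r_i^{-E}.$$
For $i=0$, this follows from $s_0Y_0\le1$ and (H).

Assume the claim for $i$, and write $r=r_i$. Arrange squares of side $r^2$ periodically, separated by corridors of width $2r$. Their sums are independent. For any finite set $\Delta$, some shift of the arrangement captures a fraction at least $1-4/r$ of $\sum_\Delta\pi_r$. A union bound over shifts and Markov's inequality give, for $|\Delta|\le r^E$,
$$\mathbf P\Big(\sum_\Delta\pi_r\ge u\Big)\le25r^4e^{-s_i(1-4/r)u}.\tag{$*$}$$

This also bounds the tail of $Y_{i+1}$. Put $u_0=r_{i+1}^\beta/2\ge r^6/2$. Using (H) below $u_0$ and $(*)$ above it,
$$\mathbf Ee^{s_{i+1}Y_{i+1}}-1\le r_{i+1}^4e^{-u_0}+25r^5e^{-s_iu_0/r}\le r_{i+1}^{-E}.$$
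The last step uses $s_iu_0/r\ge r/4$. This proves the claim.

Finally, take $L=\lceil t^{D+1}\rceil$ and choose $r_i\in[t^{1/(3B)},t^{1/3}]$. Then $|\Lambda_L|\le r_i^E$. The event $X(\eta\cap\Lambda_L)\ge t$ forces $\sum_{\Lambda_L}\pi_{r_i}\ge t/C$, so $(*)$ gives (4). ∎

### 7. Proof of Proposition 1

*(a)* We use a multiscale argument of the type in Ref. [5]. Given $\eta$, let $a_{n,h}(x)$ be the probability that $(x,0)$ reaches the boundary of $(x+\Lambda_n)\times[-h,h]$. Call $x$ *bad* if $a_{n,h}(x)\ge(nh)^{-10}$. The criterion is
$$\mathbf P(0\text{ is bad})<n^{-30}\quad\text{for some }h\ge n\ge n_0.\tag{A13}$$
Here $n_0$ is a large constant, uniform for $p$ in compact subsets of $(0,1)$. This is an open condition on $(p,\rho)$.

Assume (A13), and put $n'=n^{10}$, $h'=h^2\lceil e^{n^3}\rceil$ and $b=\lfloor\sqrt n\rfloor$. The probability that $\Lambda_{n'}$ contains $b+1$ bad columns at mutual distances exceeding $2n$ is at most $(9n^{-10})^{b+1}\le e^{-\sqrt n}$. Otherwise, $b$ squares of radius $2n$ cover all its bad columns, and we argue as follows.

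*Vertically*, FKG gives $F_{h+1}(\eta\cap\Lambda_{n'})\le C(bn^2+1)\le n^3/2$. Hence $c_{h'}(\eta\cap\Lambda_{n'})\le\exp(-he^{n^3/3})$.

*Horizontally*, some annulus of width $3n^9$ contains no bad column. A path crossing it contains $n^8$ successive disjoint exits from cylinders centred at good columns. Each next starting site has at most $Cn^2h$ choices. By BK, the probability of such a path between levels $\pm h'$ is at most $|\Lambda_{n'}|(2h'+1)h^{-n^8}$.

These estimates give $a_{n',h'}(0)<(n'h')^{-10}$. Thus (A13) holds for $(n',h')$, and $\mathbf Ea_{n',h'}(0)\le2e^{-\sqrt n}$. Iteration, with monotonicity between successive scales, gives (H).

Conversely, assume (H) and take $t=n^{\beta/2}$ and $h=\lceil e^{2t}\rceil$. By Markov's inequality and Proposition 3, outside an event of probability less than $n^{-30}$ we have $\pi_n(0)\le e^{-n^\beta/2}$ and $X(\eta\cap\Lambda_n)<t$. Then (A1) shows that the origin is not bad.

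*(b)* This follows from exponential decay of the subcritical planar clusters of $\eta$ [9].

*(c)* We combine the method of Aizenman and Grimmett [12] with a near-critical estimate, as in Ref. [13]. Write $p_c=p_c^{(3)}$.

Feng [8, Theorem 1] proves that critical bond percolation on $\mathbb Z^3$ reaches distance $n$ with probability at most $Cn^{-a}$, for some $a>0$. We may take $a<1$. Let $\psi_p(n)$ be the probability of reaching graph distance $n$. Menshikov's inequality [9, Eq. (5.22)] then gives
$$\psi_{p_c-\delta}(n)\le\exp\Big\{-\delta\Big(\frac{n}{\sum_{i\le n}\psi_{p_c}(i)}-1\Big)\Big\}\le\exp(1-c\delta n^a).$$

Take $r=\lceil c_0\ln n\rceil$. With probability at least $1-Cn^2\rho^{r^2}$, every $r\times r$ square in $\Lambda_{n-1}$ contains a removed column. Fix such an environment. Give parameter $s$ to edges touching removed columns and parameter $p$ to all others. Let $\varphi(p,s)$ be the probability that the origin is connected to the complement of the cube $(-n,n)^3$.

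For an edge $e$ meeting the cube, choose a 2-connected tube $V$ inside the cube, with at most $Cr$ vertices. Choose it to contain all vertices of the cube within distance two of $e$, and an edge $e'$ touching a removed column.

Suppose $e$ is pivotal. Open it and take a self-avoiding connecting path. Its first and last vertices in $V$ are distinct. Close all edges touching $V$, except those by which the path first enters and last leaves $V$. By 2-connectivity, we can open a self-avoiding path in $V$ between these two vertices that passes through $e'$. This makes $e'$ pivotal and changes at most $Cr$ edges.

Each $e'$ is used for at most $Cr^3$ edges $e$. Russo's formula therefore gives $\partial_p\varphi\le C^r\partial_s\varphi$ for $p,s\in[p_c/2,p_c]$. Integrating,
$$a_{n,n}(0)=\varphi(p_c,0)\le\varphi(p_c,p_c/2)\le\varphi(p_c-\delta,p_c-\delta),\qquad\delta=p_cC^{-r}/4.$$
For small $c_0$ and large $n$ we have $\delta\ge n^{-a/2}$, so the right side is less than $n^{-20}$. Thus (A13) holds at $p=p_c$. Openness and monotonicity in $p$ complete the proof. ∎
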